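\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\vec{u}}
\newcommand{\B}{\vec{b}}
\newcommand{\HH}{\vec{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wh}{\widehat}
\newcommand{\kk}{\langle k\rangle}
\newcommand{\lt}{\langle t\rangle}
\newcommand{\lx}{\langle \lambda\xi\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\subjclass[2020]{35Q35, 76W05, 35B40}
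\keywords{MHD equations, critical space, sharp decay, asymptotic profile}

\begin{document}
\title[Critical stability and sharp decay for MHD]{Critical stability and sharp temporal decay for the 2D non-resistive incompressible MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wan \cite{Wan} obtained decay rates for the 2D non-resistive MHD equations near $(0,\vec e_1)$ when the perturbation is small in $H^8\cap W^{5,1}$, and Ding--Pan--Zhu \cite{DPZ} later proved global existence when it is small in $H^2$. We prove global well-posedness and asymptotic stability in the critical class $B^0_{2,1}\times B^1_{2,1}$, and we allow large energy. Asymptotic stability fails if $B^1_{2,1}$ is replaced by $B^1_{2,r}$ with $r>1$. If the data also lie in $H^7\cap W^{5,1}$, with any size, we recover all the decay rates of \cite{Wan}, improve several of them, and find the self-similar profile of the magnetic field. For localized data the resulting $L^q$ rates, $2\le q\le\infty$, are matched by lower bounds whenever the admissibility integral of Lin--Xu--Zhang is not identically zero.
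\end{abstract}
\maketitle

\section{Introduction}

We study the viscous incompressible MHD equations without resistivity in the plane,
\begin{equation}\label{orig}
\left\{\begin{array}{l}
\p_t\U+\U\cdot\na\U-\De\U+\na p=\HH\cdot\na\HH,\quad (t,x,y)\in\R^+\times\R^2,\\
\p_t\HH+\U\cdot\na\HH=\HH\cdot\na\U,\\
\dv\U=\dv\HH=0.
\end{array}\right.
\end{equation}
Here $\U=(u,v)$ is the velocity, $\HH=(H_1,H_2)$ is the magnetic field and $p$ is the total pressure. Writing $\HH=\vec e_1+\B$, $\B=(b,B)$ and $V=(\U,\B)$, we get
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\p_t\U+\U\cdot\na\U-\De\U+\na p=\B\cdot\na\B+\p_x\B,\\
\p_t\B+\U\cdot\na\B=\B\cdot\na\U+\p_x\U,\\
\dv\U=\dv\B=0,\qquad V|_{t=0}=V_0=(\U_0,\B_0).
\end{array}\right.
\end{equation}
In the absence of a background field, \eqref{orig} is locally well posed in $B^0_{2,1}\times B^1_{2,1}$ \cite{CMRR,WanU}, and ill posed in the threshold Sobolev spaces \cite{CNY}.

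Lin, Xu and Zhang \cite{LXZ} constructed global small solutions of \eqref{mhd} under an admissibility condition: $\B_0$ must have zero integral along the field lines of $\HH_0$. Ren, Wu, Xiang and Zhang \cite{RWXZ} dispensed with this condition and proved that $\|V(t)\|_{L^2}\lesssim\lt^{-1/4+\epsilon}$. They assume smallness in $H^8$ and in a space of negative order. Zhang \cite{Z14} needed only $H^2$ and a low-frequency condition, and he treated strong background fields in \cite{Z16}. Hu and Lin \cite{HL} worked in Besov spaces, with a structural assumption linking the field to a deformation gradient. Ding, Pan and Zhu \cite{DPZ} showed that smallness in $H^2$ alone gives a global bounded solution. To our knowledge this is the best small-data result in Sobolev spaces. For the 3D problem see \cite{AZ,DZ}, and for sheared fields on $\mathbb T\times\R$ see \cite{CHZ}.

The best decay estimates that we know are those of Wan \cite[Theorem 1.1]{Wan}. For data small in $H^N\cap W^{5,1}$, $N\ge8$, the $H^N$ norm stays bounded and
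\begin{equation}\label{wan}
\begin{gathered}
\|b\|_{L^2}\lesssim\lt^{-\frac14},\qquad
\|(\U,B)\|_{L^2}+\||\na|^{-1}\langle\na\rangle b\|_{\F L^1}\lesssim\lt^{-\frac12},\\
\|\p_yu\|_{L^2}+\|\p_xb\|_{H^1}\lesssim\lt^{-\frac34},\qquad \|\p_xu\|_{\F L^1}\lesssim\lt^{-\frac54},\\
\|\p_x\U\|_{H^2}+\|\p_xB\|_{L^2}+\|(\U,B,\mathcal R_1\langle\na\rangle b)\|_{\F L^1}\lesssim\lt^{-1}.
\end{gathered}
\end{equation}
Here $\|f\|_{\F L^r}=\|\wh f\|_{L^r}$ and $\mathcal R_1$ is the Riesz transform in $x$. We ask how little smallness is needed, and which rates are actually attained.

Let $P_j$, $j\in\mathbb Z$, be the homogeneous dyadic blocks, and set
$$\|f\|_{\dot B^s}=\sum_j2^{js}\|P_jf\|_{L^2},\qquad \|f\|_*=\sum_j\min\{2^j,1\}\|P_jf\|_{L^2}.$$
Then $B^1_{2,1}=L^2\cap\dot B^1$ and $B^0_{2,1}=\{f\in L^2:\|f\|_*<\infty\}$. Our main results are the following two theorems.

\begin{thm}\label{t1}
There is an absolute constant $C_0$ with the following property. Let $(\U_0,\B_0)\in B^0_{2,1}\times B^1_{2,1}$ be divergence free, put $E=\max\{2,\|V_0\|_{L^2}\}$, and assume that
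\begin{equation}\label{small}
\varepsilon:=\|\U_0\|_*+\|\B_0\|_{\dot B^1}\le E^{-2C_0E^2}.
\end{equation}
Then \eqref{mhd} has a unique solution with $\U\in C([0,\infty);B^0_{2,1})\cap L^1_{\rm loc}([0,\infty);B^2_{2,1})$ and $\B\in C([0,\infty);B^1_{2,1})$. It satisfies
\begin{equation}\label{stab}
\sup_{t\ge0}\big(\|\U(t)\|_*+\|\B(t)\|_{\dot B^1}\big)\le E^{C_0E^2}\varepsilon
\end{equation}
and
\begin{equation}\label{tozero}
\lim_{t\to\infty}\|V(t)\|_{B^1_{2,1}}=0.
\end{equation}
If in addition $V_0\in H^N$ for an integer $N\ge2$, then
\begin{equation}\label{HN}
V\in L^\infty(\R^+;H^N),\qquad \na\U\in L^2(\R^+;H^N),\qquad \HH\cdot\na\HH\in L^2(\R^+;H^{N-1}).
\end{equation}
\end{thm}

Under the assumptions of the next theorem, for each $z\in\R$ exactly one field line of $\HH_0$ tends to the height $z$ as $x\to\pm\infty$. Parametrize it by $\p_s\gamma(s,z)=\HH_0(\gamma(s,z))$, and define $m$ and $\mathcal B$ by
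\begin{equation}\label{defm}
m(z)=\int_\R b_0(\gamma(s,z))\,ds,\qquad \wh{\mathcal B}(\xi,\eta)=e^{-\xi^2/\eta^2}\,\wh m(\eta).
\end{equation}
Thus $m$ is the first component of the admissibility integral of \cite{LXZ}.

\begin{thm}\label{t2}
Let $V_0$ be as in Theorem \ref{t1}, and suppose that $V_0\in H^7\cap W^{5,1}$. Let $2\le q\le\infty$ and $j\in\{0,1\}$.

\noindent{\rm(i)} With constants depending only on an upper bound for $\|V_0\|_{H^7\cap W^{5,1}}$,
\begin{gather*}
\|\p_x^jb\|_{L^q}\lesssim\lt^{-\frac{1+j}2+\frac1{2q}},\qquad \|\na\U\|_{L^q}\lesssim\lt^{-1+\frac1{2q}},\\
\|\p_x^j(\U,B)\|_{L^\infty}\lesssim\lt^{-1-\frac j2},\qquad \|\p_x^j(\U,B)\|_{L^2}\lesssim\lt^{-\frac{1+j}2},\\
\||\na|^{-1}b\|_{\F L^1}\lesssim\lt^{-\frac12},\qquad \|\p_xb\|_{H^1}\lesssim\lt^{-\frac34},\qquad \|\na\p_x\U\|_{H^1}\lesssim\lt^{-\frac54}.
\end{gather*}
Every $L^\infty$ norm here may be replaced by the $\F L^1$ norm.

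\noindent{\rm(ii)} We always have $\|\p_x^j(\U,B)\|_{L^2}=o(t^{-\frac{1+j}2})$. If $|(x,y)|^\sigma V_0\in L^1$ with $0<\sigma\le\frac12$, then
$$\|\p_x^j(\U,B)\|_{L^2}=O(t^{-\frac{1+j+\sigma}2}).$$

\noindent{\rm(iii)} As $t\to\infty$, $\sqrt t\,b(t,\sqrt t\,x,y)\to\mathcal B(x,y)$ in $L^2\cap L^\infty$. In particular
\begin{equation}\label{limit}
\lim_{t\to\infty}t^{\frac14}\|V(t)\|_{L^2}=(8\pi)^{-\frac14}\big\||\p_z|^{\frac12}m\big\|_{L^2(\R)}.
\end{equation}
If $m\not\equiv0$, then for all large $t$
\begin{equation}\label{lower}
\|\p_x^jb\|_{L^q}\gtrsim t^{-\frac{1+j}2+\frac1{2q}},\quad
\|\p_yu\|_{L^q}\gtrsim t^{-1+\frac1{2q}},\quad
\|\p_x^ju\|_{L^q},\ \|\p_x^jB\|_{L^q}\gtrsim t^{-1-\frac j2+\frac1{2q}}.
\end{equation}
\end{thm}

\begin{rem}
(1) Condition \eqref{small} holds for data that are small in $H^{s-1}\times H^s$, for any $s>1$. It therefore covers the data of \cite{DPZ} and \cite{Wan}.

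(2) Take \emph{any} divergence-free $(\U_0,\B_0)\in B^0_{2,1}\times B^1_{2,1}$, and let $\HH_0=M\vec e_1+\B_0$. The symmetry $(\U,\HH)\mapsto M^{-1}(\U,\HH)(t/M^2,x/M,y/M)$ reduces the background to $\vec e_1$ and preserves $E$. It turns $\varepsilon$ into a quantity comparable to
$$\sum_j\min\{2^j/M,1\}\|P_j\U_0\|_{L^2}+M^{-1}\|\B_0\|_{\dot B^1},$$
which tends to zero as $M\to\infty$. So every such datum is global once the background is strong enough. This is a strong-field theorem of the type of \cite{Z16} in the critical class.

(3) The space $B^1_{2,1}$ cannot be replaced by $B^1_{2,r}$ with $r>1$, in particular not by $H^1$. Let $\vec f\in C_c^\infty$ be divergence free and equal to $-\vec e_1$ near the origin. Take $\U_0=0$ and $\B_0=\frac1n\sum_{l=1}^n\vec f(2^l\cdot)$. Young's inequality for sequences gives $\|\B_0\|_{B^1_{2,r}}\lesssim n^{1/r-1}$, and $\HH_0$ vanishes on a disc $D$. Then $\HH(t)$ vanishes on the image of $D$ under the flow. Hence $\|b(t)\|_{L^\infty}\ge1$ and $\|b(t)\|_{L^2}^2\ge|D|$ for as long as the smooth solution exists.
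\end{rem}

\begin{rem}
(1) Since $\dv\B=0$, we have $|\F(\mathcal R_1\langle\na\rangle b)|\le|\wh B|+|\xi\wh b|$. So part (i) contains every rate in \eqref{wan}, without smallness in $H^7\cap W^{5,1}$, and it improves $\lt^{-5/4}$ to $\lt^{-3/2}$. We do not track the size of the constants.

(2) By (ii), the $L^2$ rates for $\U$ and $B$ in \eqref{wan} are attained by no solution. If $\sigma=\frac12$ and $m\not\equiv0$, interpolation between (i) and (ii) shows that every lower bound in \eqref{lower} is also an upper bound. For example,
$$\|b\|_{L^2}\approx t^{-\frac14},\qquad \|\U\|_{L^2}\approx\|B\|_{L^2}\approx t^{-\frac34},\qquad \|\p_x\U\|_{L^2}\approx t^{-\frac54},\qquad \|\p_x\U\|_{L^\infty}\approx t^{-\frac32}.$$

(3) We do not claim that $H^7\cap W^{5,1}$, or the dependence on $E$ in \eqref{small}, is optimal. Global regularity without any condition such as \eqref{small} is not addressed here.
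\end{rem}

We now comment on the proof. The obstacle in the energy method is that $\p_xu$ is not known to lie in $L^1_tL^\infty$. In \cite{Wan} this is overcome by decay. In \cite{DPZ}, $\p_xu$ is replaced by the material derivative of $b$, up to quadratic terms. We take the magnetic flux function as the vertical coordinate and leave $x$ unchanged. In these coordinates the material derivative of $\log H_1$ is \emph{exactly} $\p_xu$, so the substitution of \cite{DPZ} has no remainder, and only $L^2$ norms in time are needed. Straightening the initial field lines is part of the Lagrangian approach of \cite{LXZ,AZ,CHZ}. The difference is that we do not follow particles along the field lines. The dyadic energy method with a cross term goes back to Danchin \cite{Dan}.

For the decay we first average Duhamel's formula in time and use the monotonicity of the energy, a device familiar from the Navier--Stokes equations (cf.\ \cite{Kato}). We then improve a pointwise bound in frequency a finite number of times, which needs no smallness. The bounds on the linear propagator are those of \cite{Wan}. That paper also integrates by parts in time in Duhamel's formula, for a different term.

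\begin{proof}[Proof of Theorem \ref{t1}]
We use the following claim, proved in Section \ref{ss:claim}.

\emph{Claim.} If $V_0\in H^\infty$ satisfies \eqref{small} for some $E\ge\max\{2,\|V_0\|_{L^2}\}$, then the smooth solution is global, \eqref{stab} holds, and $\|\U\|_{L^1(0,T;B^2_{2,1})}\le C(E,T)$ for all $T$.

For general data, apply the claim to $V_0^n=\sum_{j\le n}P_jV_0$. The solutions $V^n$ are bounded in $L^2(0,T;H^1)$, and $\p_tV^n$ is bounded in $L^\infty(0,T;H^{-3})$. So a subsequence converges in $L^2_{\rm loc}$ to a solution, which inherits the bounds by Fatou's lemma. Now $\U$ solves a heat equation with source in $L^1_{\rm loc}B^0_{2,1}$. Also, $\B$ solves a transport equation with velocity in $L^1_{\rm loc}B^2_{2,1}$ and source in $L^1_{\rm loc}B^1_{2,1}$. This gives the continuity in time \cite[Chapter 3]{BCD}. Uniqueness is Lemma \ref{local}(2). The statements \eqref{tozero} and \eqref{HN} are proved in Section \ref{ss:rest}.
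\end{proof}

Section 2 collects the tools. Section 3 introduces the new coordinates and the integral representation. Section 4 contains the decay and nonlinear estimates, and Section 5 the energy estimate. Sections 6--8 prove Theorem \ref{t2}. The technical lemmas are proved in the Appendix.

\medskip\noindent{\bf Notations.} $A\lesssim A'$ means $A\le CA'$, and $A\approx A'$ means that both $A\lesssim A'$ and $A'\lesssim A$. We write $\|\cdot\|_q$ for the spatial $L^q$ norm, $(\cdot|\cdot)$ for the $L^2$ inner product, and $\lt=\sqrt{1+t^2}$. The frequency is $k=(\xi,\eta)$, and $\PP$ is the Leray projector. The constant $c>0$ may change from line to line.

\section{Preliminaries}

The Fourier transform is $\wh f(k)=\int e^{-i(x\xi+y\eta)}f\,dxdy$. The symbol of $P_j$ is supported in $2^{j-1}\le|k|\le2^{j+1}$. We put
$$S_j=\sum_{l\le j-4}P_l,\qquad \nu_j=\min\{1,2^{-j}\},\qquad
\|f\|_{\tilde L^q\dot B^s_{2,r}}=\big\|2^{js}\|P_jf\|_{L^q(I;L^2)}\big\|_{\ell^r},$$
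where $I$ is a time interval. We use Bernstein's inequalities and the following standard facts \cite[Chapter 2]{BCD}. The space $\dot B^1$ is an algebra contained in $L^\infty\cap\dot H^1$, and
\begin{equation}\label{mult}
\|fg\|_{\dot B^s_{2,r}}\lesssim\|f\|_{\dot B^1}\|g\|_{\dot B^s_{2,r}}\qquad(|s|<1).
\end{equation}
If $\Phi$ is smooth, $\Phi(0)=0$, $s>0$ and $f\in L^\infty(I;L^2\cap L^\infty)$, then
\begin{equation}\label{comp}
\|\Phi(f)\|_{\tilde L^\infty\dot B^s_{2,r}}\le C(\|f\|_{L^\infty L^\infty})\,\|f\|_{\tilde L^\infty\dot B^s_{2,r}}.
\end{equation}

\begin{lemma}\label{prod}
Let $T_j=2^j\|g\|_2\sum_{l\ge j-3}\|P_lf\|_2$. Then
\begin{align}
\|P_j(fg)\|_2&\lesssim\|S_jf\|_\infty\sum_{|l-j|\le2}\|P_lg\|_2+T_j,\label{p1}\\
\|[P_j,f]g\|_2&\lesssim\nu_j\|\na f\|_{L^2\cap L^\infty}\sum_{|l-j|\le2}\|P_lg\|_2+T_j.\label{p2}
\end{align}
In particular, for $s>0$ and $\{q_1,q_2\}=\{2,\infty\}$,
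\begin{equation}\label{p3}
\|fg\|_{\tilde L^2\dot B^{s-1}_{2,r}}\lesssim\|f\|_{L^{q_1}L^\infty}\|g\|_{\tilde L^{q_2}\dot B^{s-1}_{2,r}}+\|g\|_{L^{q_2}L^2}\|f\|_{\tilde L^{q_1}\dot B^s_{2,r}}.
\end{equation}
\end{lemma}

\begin{lemma}\label{change}
Let $\na\psi=(-B,1+b)$ and $\Psi(x,y)=(x,\psi(x,y))$, where $\B\in B^1_{2,1}$ and $\|\B\|_{\dot B^1}$ is smaller than a suitable absolute constant. Then $\|f\circ\Psi\|_{\dot B^1}\approx\|f\|_{\dot B^1}$. If one of $\B$, $\B\circ\Psi^{-1}$ is bounded in $H^N$, $N\ge2$, then $\|f\circ\Psi\|_{H^l}\approx\|f\|_{H^l}$ for $0\le l\le N$, with constants depending on that bound.
\end{lemma}

\begin{lemma}\label{local}
{\rm(1)} For $V_0\in H^\infty$ there is a local smooth solution of \eqref{mhd}. It satisfies
\begin{gather}
\frac{d}{dt}\|V\|_2^2+2\|\na\U\|_2^2=0,\label{energy}\\
\frac d{dt}\|V\|_{H^N}^2+\|\na\U\|_{H^N}^2\le C_N\big(\|\na\U\|_\infty+\|\B\|_\infty^2\big)\|V\|_{H^N}^2,\label{gron}
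\end{gather}
and it continues as long as $\int(\|\na\U\|_\infty+\|\B\|_\infty^2)\,dt$ is finite.

{\rm(2)} Solutions in the class of Theorem \ref{t1} are unique.
\end{lemma}

\section{The integral representation of solutions}

\subsection{The flux coordinate}
Suppose that $\|\B\|_\infty$ is small. By the induction equation and $\dv\HH=0$, there is a function $\psi$, unique up to a constant, such that
$$\na\psi=(-H_2,H_1),\qquad \p_t\psi+\U\cdot\na\psi=0.$$
We set $z=\psi(t,x,y)$ and invert this relation as $y=z+h(t,x,z)$.

\emph{In Sections 3--8, unless otherwise stated, functions, derivatives, norms and Fourier transforms are taken in the variables $(t,x,z)$.} A bar marks the original variables. Thus $\bar f=f\circ\Psi$, and $\bar\na$ is the gradient in $(x,y)$. The letter $V$ keeps its original meaning. Define
$$\beta=(-\p_zh,\p_xh)=\frac{\B}{1+b},\qquad \rho=1-\beta_1=\frac1{1+b},\qquad U=(\U,\beta),\qquad g=(\na\U,\p_x\beta).$$
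Then $\dv\beta=0$, $dxdy=\rho\,dxdz$ and $\p_th=v-u\beta_2$. The chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
\bar\p_x=\p_x-\rho^{-1}\beta_2\p_z,\quad \bar\p_y=\rho^{-1}\p_z,\quad \HH\cdot\bar\na=\rho^{-1}\p_x,\quad \bar\p_t+\U\cdot\bar\na=\p_t+u\p_x,\\
\rho\,\bar\na\cdot Z=\dv(Z-Z_1\beta),\qquad \rho\bar\De=\dv(G\na\,\cdot\,),\qquad
G=\begin{pmatrix}\rho&-\beta_2\\-\beta_2&(1+\beta_2^2)/\rho\end{pmatrix}.
\end{gathered}
\end{equation}
In particular $\U-u\beta=(\rho u,\p_th)$ is divergence free. Therefore \eqref{orig} becomes
\begin{gather}
\p_t\beta=\p_x(\U-u\beta),\qquad \p_t\rho+\p_x(\rho u)=0,\label{eqb}\\
\p_t(\rho\U)+\p_x(\rho u\U)-\dv(G\na\U)+\na p-\vec e_1\dv(p\beta)=\p_x(\beta/\rho).\label{equ}
\end{gather}

The letter $a$ stands for a polynomial in $(U,\rho^{-1})$ that vanishes at $U=0$. It may change at each occurrence, and $ag$, $a\na^2\U$, etc.\ denote finite sums of such products. We have $\bar\De p=\bar\na\cdot Z$ with $Z=\HH\cdot\bar\na\HH-\U\cdot\bar\na\U=\p_x\beta+ag$. Since $\dv\p_x\beta=0$, \eqref{chain} yields
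\begin{equation}\label{press}
\na p=(I-\PP)\big((I-G)\na p+ag\big),\qquad\text{so that}\qquad \|\na p\|_2\lesssim\big\||U||g|\big\|_2
\end{equation}
when $U$ is bounded.

\subsection{Duhamel's formula}
Let $W=\PP(\rho\U)$ and $\W=(W,\beta)$, and put
$$F_1=(G-I)\na\U,\quad F_2=\rho u\U,\quad F_3=p\beta,\quad F_4=\beta\otimes\U,\quad F_5=\beta_1\beta/\rho.$$
Since $\U-u\beta$ is divergence free,
\begin{equation}\label{uW}
\U=W+u\beta+\PP(\beta_1\U-u\beta),\qquad |\F(\U-W)|\lesssim|\wh F_4|.
\end{equation}
Applying $\PP$ to \eqref{equ}, we obtain
\begin{equation}\label{sys}
\begin{aligned}
\p_tW-\De W-\p_x\beta&=\PP\big(\dv F_1-\p_xF_2+\vec e_1\dv F_3+\De(\beta_1\U)+\p_xF_5\big)=:f_1,\\
\p_t\beta-\p_xW&=\p_x\PP(\beta_1\U-u\beta)=:f_2.
\end{aligned}
\end{equation}
Hence, for $0\le t_1\le t$,
\begin{equation}\label{duh}
\wh\W(t)=e^{(t-t_1)A}\wh\W(t_1)+\int_{t_1}^te^{(t-s)A}\binom{\wh f_1}{\wh f_2}ds,\qquad
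A=\begin{pmatrix}-|k|^2&i\xi\\i\xi&0\end{pmatrix}.
\end{equation}
The eigenvalues of $A$ are $\chi_\pm=\frac12\big(-|k|^2\pm\sqrt{|k|^4-4\xi^2}\big)$. With $J=(e^{\chi_+t}-e^{\chi_-t})/(\chi_+-\chi_-)$,
\begin{equation}\label{MM}
e^{tA}=\begin{pmatrix}M_3&M_1\\M_1&M_2\end{pmatrix},\qquad M_1=i\xi J,\quad M_2=e^{\chi_-t}-\chi_-J,\quad M_3=e^{\chi_-t}+\chi_+J.
\end{equation}
Set
$$\mu=|\xi|/|k|,\qquad \om=\min\{|k|,\mu\},\qquad \kappa=\om/|k|.$$
Note that $|\xi|\le\om\kk$ everywhere, and that $\mu\le\kappa$ when $|k|\le1$. The next proposition restates \cite[Proposition 3.1]{Wan}.

\begin{prop}\label{symb}
$|M_1|\lesssim\kappa e^{-c\om^2t}$, $\ |M_2|\lesssim e^{-c\om^2t}$ and $\ |M_3|\lesssim e^{-c|k|^2t}+\kappa^2e^{-c\om^2t}$.
\end{prop}
\begin{proof}
If $|\xi|<|k|^2/4$, then $\chi_+-\chi_-\approx-\chi_-\approx|k|^2$ and $-\chi_+\approx\mu^2=\om^2$, and the bounds follow. Elsewhere $\kappa\approx1$ and $\om\approx|k|$. For $|\xi|\ge|k|^2$ use ${\rm Re}\,\chi_\pm=-|k|^2/2$ and $|\chi_+-\chi_-|\approx|\chi_\pm|=|\xi|$. In the remaining region use $|J|\le te^{-|k|^2t/16}$ and $|\xi|+|\chi_\pm|\lesssim|k|^2$.
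\end{proof}

We measure the nonlinearity by
$$Q'=|\wh F_1|+|\wh F_2|+|\wh F_3|+\kk|\wh F_4|,\qquad Q=Q'+\mu|\wh F_5|.$$
Then $|\wh f_1|\lesssim|k|Q$ and $|\wh f_2|\lesssim\om Q$. So the two components $(N_W,N_\beta)$ of the integral in \eqref{duh} satisfy
\begin{equation}\label{NL}
\begin{aligned}
|N_W|&\lesssim\int_{t_1}^t\big(|k|e^{-c|k|^2(t-s)}+\kappa\om e^{-c\om^2(t-s)}\big)Q(s)\,ds,\\
|N_\beta|&\lesssim\int_{t_1}^t\om e^{-c\om^2(t-s)}Q(s)\,ds.
\end{aligned}
\end{equation}
The contribution of each single $F_i$ obeys \eqref{NL} with $Q$ replaced by the corresponding term of $Q$.

\section{Decay estimates and nonlinear estimates}

From now on
$$\la=\la(t)=\sqrt{1+t},\quad \Lambda=1+\frac{\la|\xi|}{\kk},\quad w_{\alpha,n}=\kk^{-\alpha}\Lambda^{-n},\quad \K=e^{-c|k|^2t}+\kappa e^{-c\om^2t}.$$
We have $\Lambda\le1+\la\om\le2\la$ and $|\xi|w_{\alpha,n}\le\la^{-1}w_{\alpha-1,n-1}$.

\subsection{Decay estimate I}
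\begin{lemma}\label{int}
{\rm(1)} If $\alpha r>2$ and $nr>1$, then $\|w_{\alpha,n}\|_r\lesssim\la^{-1/r}$.

{\rm(2)} For $j=0,1$ and $0\le\sigma\le\frac12$,
$$\|\xi^j\K\|_{L^1(|k|\le1)}\lesssim\la^{-2-j},\qquad \|\xi^j|k|^\sigma\K\|_{L^2(|k|\le1)}\lesssim\la^{-1-j-\sigma}.$$
\end{lemma}

\subsection{Decay estimate II}
Let $\E(t)=\|V(t)\|_2$. It is nonincreasing by \eqref{energy}. Since $\beta$ is small in $L^\infty$, \eqref{uW} gives $\E\approx\|U\|_2\approx\|\W\|_2$.

\begin{lemma}\label{avg}
Suppose that $U$ is bounded in $H^1\cap L^\infty$ for $t\ge0$. Then for $1\le R\le\infty$,
\begin{align*}
\E(t)\lesssim{}&\frac1R+\frac1t\int_0^t\|e^{-c\om^2s}\wh\W(0)\|_2\,ds+t^{-\frac12}\int_0^t\Big(\big\||U||g|\big\|_2+\E\|g\|_2\Big)ds\\
&+t^{-\frac34}\int_0^t\big\|\mathbf 1_{|k|\le R}\kk^2\wh F_4\big\|_{L^\infty_\xi L^2_\eta}\,ds.
\end{align*}
\end{lemma}
\begin{proof}
The frequencies $|k|>R$ contribute $O(1/R)$ to $\|\W(t)\|_2$. For the others we use \eqref{duh} with $t_1=0$. Put $\tau=t-s$. The kernels in \eqref{NL} are bounded by
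$$C\tau^{-\frac12}(1+\sqrt\tau\,\om)^{-1}\le C\tau^{-\frac12}\min\big\{1,\kk(1+\sqrt\tau|\xi|)^{-1}\big\}.$$
So the integrand due to $F_1$ has $L^2$ norm $\lesssim\tau^{-1/2}\||U||g|\|_2$. The one due to $F_4$ has $L^2$ norm $\lesssim\tau^{-3/4}\|\mathbf 1_{|k|\le R}\kk^2\wh F_4\|_{L^\infty_\xi L^2_\eta}$.

The rest of $f_1$ is $\PP F_0$, where $F_0=\vec e_1\,\beta\cdot\na p+\p_x(F_5-F_2)$. It is multiplied by $|M_1|+|M_3|\lesssim\K(\tau)$. For $|k|\ge1$ we have $\K(\tau)\lesssim\tau^{-1/2}$. Thus Lemma \ref{int}(2) and \eqref{press} give
$$\|\K(\tau)\wh F_0\|_2\lesssim\tau^{-\frac12}\|F_0\|_{L^1\cap L^2}\lesssim\tau^{-\frac12}\Big(\big\||U||g|\big\|_2+\E\|g\|_2\Big).$$
Insert the resulting bound for $\E$ into $\E(t)\le\frac1t\int_0^t\E$, and use Fubini's theorem.
\end{proof}

\subsection{Decay estimate III}
\begin{lemma}\label{resp}
Let $0\le\theta\le1$, $0\le\alpha\le5$ and $n\ge0$. Suppose that $|\wh\W(0)|\lesssim\kk^{-5}$, and that $Q\lesssim\la^{-\theta}w_{\alpha,n}$ for all $t\ge0$. Then for $t\ge1$
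$$(1+\la\om)|\wh\beta|+(1+\la|k|)|\F\U|\lesssim\la^{1-\theta}w_{\alpha,n},\qquad\text{and hence}\qquad|\wh U|\lesssim\la^{1-\theta}w_{\alpha,n+1}.$$
\end{lemma}
\begin{proof}
Let $\varpi$ denote either $\om$ or $|k|$. For $t\ge1$,
$$(1+\la|k|)\kappa\le1+\la\om,\qquad (1+\la\varpi)^2e^{-c\varpi^2t}\lesssim\Lambda^{-n}.$$
By Proposition \ref{symb}, this handles $e^{tA}\wh\W(0)$. For \eqref{NL} it remains to bound
$$(1+\la\varpi)\varpi\int_0^te^{-c\varpi^2(t-s)}Q\,ds.$$
The part $s\le t/2$ is $\lesssim(1+\la\varpi)\varpi e^{-c\varpi^2t/2}\la^{2-\theta}\kk^{-\alpha}\lesssim\la^{1-\theta}w_{\alpha,n}$. The part $s\ge t/2$ has the same bound, because $(1+\la\varpi)\varpi\min\{t,\varpi^{-2}\}\lesssim\la$. Finally, $(1+\la|k|)|\F(\U-W)|\lesssim\la Q$ by \eqref{uW}.
\end{proof}

\subsection{Nonlinear decay estimate}
\begin{lemma}\label{conv}
If $\alpha>2$ and $1<n\le\alpha$, then $w_{\alpha,n}*w_{\alpha,n}\lesssim\la^{-1}w_{\alpha,n}$.
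\end{lemma}

\section{Energy estimate in $\dot B^1$ and $H^N$}

\subsection{The estimate on one time interval}
For $I=[t_1,t_2]$ define
$$D_j=\|\na P_j\U\|_{L^2L^2}+\nu_j\|\p_xP_j\beta\|_{L^2L^2},\qquad X_{s,r}(I)=\|U\|_{\tilde L^\infty\dot B^s_{2,r}}+\|2^{js}D_j\|_{\ell^r},$$
and $X=X_{1,1}$. Note that $X$ controls $U$ in $L^\infty(L^\infty\cap\dot H^1)$ and $\na\U$ in $L^2(L^\infty\cap\dot H^1)$.

\begin{prop}\label{main}
For each integer $N\ge2$ there is $c_N\in(0,\frac12)$ with the following property. Let $0<c_0\le c_N$ and $E\ge2$. Consider a solution on $I$ with $U\in L^\infty H^N$, $\na\U\in L^2H^N$ and $\E\le E$, such that
$$X(I)\le c_0,\qquad \|g\|_{L^2(I;L^2)}\le\delta_0:=\frac{c_0}{\sqrt{\log(E/c_0)}}.$$
Then $X(I)\le C_1\|U(t_1)\|_{\dot B^1}$ and $X_{N,2}(I)\le C_N'(1+\|U(t_1)\|_{H^N})$. The constant $C_1\ge2$ is absolute.
\end{prop}

\begin{proof}
We treat $(s,r)=(1,1)$ and $(s,r)=(N,2)$ together. Put $Y=X_{s,r}(I)$. Let $Y'=Y$ in the first case and $Y'=Y+1$ in the second. Write $\tn f=\|f\|_{\tilde L^2\dot B^{s-1}_{2,r}}$.

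Dividing \eqref{equ} by $\rho$ gives
\begin{equation}\label{e1}
\p_t\U-\De\U-\p_x\beta=F,\qquad F=ag+a\na^2\U+(1+a)(\na a\,\na\U+\na p),
\end{equation}
where the last product is schematic. By \eqref{eqb}, the unknown $\Gamma=(-\log\rho,\beta_2)$ satisfies
\begin{equation}\label{e2}
\p_t\Gamma+u\p_x\Gamma-\p_x\U=(0,-\beta_2\p_xu),\qquad \p_x\Gamma=\p_x\beta+ag.
\end{equation}
The first component has no source term, and the source of the second acts on $\beta_2$, which is fully dissipated. By \eqref{comp}, $\Gamma$ and $\beta$ have equivalent norms in $\tilde L^\infty\dot B^s_{2,r}$, and $\|a\|_{\tilde L^\infty\dot B^s_{2,r}}\lesssim Y$.

\smallskip\emph{Step 1: the nonlinear terms.} We have $\|S_ja\|_\infty\lesssim\min\{X,2^jE\}$. So \eqref{p1} gives
$$\tn{ag}\lesssim\Big\|2^{j(s-1)}\min\{X,2^jE\}\|P_jg\|_{L^2L^2}\Big\|_{\ell^r}+\delta_0Y.$$
The sequence $\|P_jg\|_{L^2L^2}$ has $\ell^2$ norm $\lesssim\delta_0$, and it is at most $D_j/\nu_j$. For $s=N$ the first term is therefore $\lesssim X(Y+\delta_0)$. For $s=1$ we split the sum into three ranges.
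\begin{itemize}
\item The range $2^j\le X/E$ contributes $\lesssim\delta_0X$.
\item The range $X/E<2^j\le X/c_0$ contributes $\lesssim X\delta_0\sqrt{\log(E/c_0)}=c_0X$, by the Cauchy--Schwarz inequality.
\item If $2^j>X/c_0$, then $X\le c_0\min\{2^j,1\}=c_02^j\nu_j$. This range contributes at most $c_0\sum2^jD_j\le c_0X$.
\end{itemize}
In both cases $\tn{ag}\lesssim c_0Y'$.

By \eqref{p3}, $\tn{a\na^2\U}+\tn{\na a\,\na\U}\lesssim XY$. These two terms are $O(X^2)$ in $L^2L^2$. By \eqref{press} and \eqref{p3}, $\|\na p\|_{L^2L^2}\lesssim X\delta_0$ and $\tn{\na p}\lesssim X\tn{\na p}+c_0Y'$. Here $\tn{\na p}$ is finite, because the argument of $I-\PP$ in \eqref{press} lies in $L^2(L^1\cap H^{N-1})$. Finally, $\tn{(1+a)f}\lesssim\tn f+Y\|f\|_{L^2L^2}$. Hence the numbers
$$n_j=2^{-j}\big\|P_j\big(F,\ \p_x(\Gamma-\beta),\ \p_x(u\beta),\ \beta_2\p_xu,\ \na(\beta_2\p_xu)\big)\big\|_{L^2L^2}$$
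satisfy $\|2^{js}n_j\|_{\ell^r}\lesssim c_0Y'$.

Next let $R_j=[u,P_j]\p_x\Gamma$. We apply \eqref{p2} together with
$$\|\na u\|_{L^2(L^2\cap L^\infty)}\lesssim c_0,\qquad \|\p_x\Gamma\|_{L^2L^2}\lesssim\delta_0,\qquad \nu_j\|P_j\p_x\Gamma\|_{L^2L^2}\le D_j+n_j.$$
Altogether,
\begin{equation}\label{e3}
\big\|2^{js}(n_j+\|R_j\|_{L^1L^2})\big\|_{\ell^r}\lesssim c_0Y'.
\end{equation}

\emph{Step 2: the weighted energy.} Let $\U_j=P_j\U$ and $\Gamma_j=P_j\Gamma$. Apply $P_j$ to \eqref{e1} and \eqref{e2}, and test with $\rho\U_j$ and $\rho\Gamma_j$. The term $u\p_x\Gamma_j$ cancels, because $\p_t\rho+\p_x(\rho u)=0$. We get
\begin{align*}
\frac12\frac d{dt}\int\rho\big(|\U_j|^2+|\Gamma_j|^2\big)+\int\rho|\na\U_j|^2
={}&\int\Big(\tfrac12\p_t\rho\,\U_j-\p_x\rho\,\Gamma_j-\na\rho\cdot\na\U_j\Big)\cdot\U_j\\
&+\int\rho\,\U_j\cdot P_j\big(F-\p_x(\Gamma-\beta)\big)\\
&+\int\rho\,\Gamma_j\cdot R_j-\int\rho\,P_j\beta_2\,P_j(\beta_2\p_xu).
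\end{align*}
In the first line use $\|\U_j\|_\infty\lesssim\|\na\U_j\|_2$, $\|(\p_t\rho,\p_x\rho)\|_2\lesssim\|g\|_2$ and $\|\na\rho\|_2\lesssim c_0$. The term with $\na\rho$ is absorbed on the left. For the last integral, $\dv\beta=0$ gives $\|\na P_j\beta_2\|_2=\|\p_xP_j\beta\|_2$. Thus $\|P_j\beta_2\|_{L^2L^2}\lesssim\max\{2^{-j},1\}D_j$, and this integral contributes $O(n_jD_j)$. With $E_j=\|(\U_j,\Gamma_j)\|_{L^\infty L^2}$ we conclude that
\begin{equation}\label{e4}
E_j^2+\|\na\U_j\|_{L^2L^2}^2\lesssim\|(\U_j,\Gamma_j)(t_1)\|_2^2+\delta_0E_jD_j+n_jD_j+\|R_j\|_{L^1L^2}E_j.
\end{equation}

\emph{Step 3: the cross term.} By \eqref{e1} and \eqref{eqb},
\begin{equation}\label{cross}
\|\p_x\beta\|_2^2=\frac d{dt}(\U|\p_x\beta)+\big(\p_x\U\big|\p_x\U-\p_x(u\beta)\big)-(\De\U+F|\p_x\beta).
\end{equation}
The same identity holds with $P_j$ applied to every entry. Multiply that version by $\nu_j^2$, integrate in time, and use $\nu_j^22^j\le1$ and $\nu_j\le2^{-j}$. This gives
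\begin{equation}\label{e5}
\nu_j^2\|\p_xP_j\beta\|_{L^2L^2}^2\lesssim E_j\|P_j\beta\|_{L^\infty L^2}+\|\na\U_j\|_{L^2L^2}^2+n_j^2.
\end{equation}
Take square roots in \eqref{e4} and \eqref{e5}, multiply by $2^{js}$, and take $\ell^r$ norms. By \eqref{e3} and the Cauchy--Schwarz inequality,
$$Y\lesssim\|U(t_1)\|_{\dot B^s_{2,r}}+\sqrt{c_0}\,Y'.$$
This proves the proposition, provided $Y<\infty$. For $s=1$ that is assumed. For $(s,r)=(N,2)$, the estimates of Step 1 also hold with $L^\infty\dot H^N$ in place of $\tilde L^\infty\dot B^N_{2,2}$: sum in $j$ before integrating in time. So the left side of \eqref{e3} and $\|2^{jN}D_j\|_{\ell^2}$ are finite, and \eqref{e4} shows that $Y$ is finite.
\end{proof}

\subsection{Proof of the claim}\label{ss:claim}
We first work in the original variables on $[0,T]$ with $T\le1$. Put
$$X_u=\sum_j\min\{2^j,1\}\|P_j\U\|_{L^\infty L^2}+\|\U\|_{L^1\dot B^2},\qquad X_b=\|\B\|_{L^\infty\dot B^1}.$$
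Then $\|\U\|_{L^2\dot B^1}\lesssim X_u$. The source $f=\PP(\p_x\B+\dv(\B\otimes\B-\U\otimes\U))$ in the heat equation for $\U$ has $L^1\dot B^0$ norm $\lesssim TX_b+X_b^2+X_u^2$. We use the heat estimate
$$\|P_j\U\|_{L^\infty L^2}+2^{2j}\|P_j\U\|_{L^1L^2}\lesssim\|P_j\U_0\|_2+\|P_jf\|_{L^1L^2},$$
and for $j<0$ also $2^{2j}\|P_j\U\|_{L^1L^2}\le2^j\|P_j\U\|_{L^\infty L^2}$. For $\B$ we use the commutator estimate $\sum_j2^j\|[P_j,\U\cdot\na]\B\|_2\lesssim\|\na\U\|_{\dot B^1}\|\B\|_{\dot B^1}$ \cite[Chapter 2]{BCD}. The result is
$$X_u\lesssim\varepsilon+TX_b+X_b^2+X_u^2,\qquad X_b\lesssim\varepsilon+X_u+X_uX_b.$$
By continuity and Lemma \ref{local}, there is an absolute $T_0\in(0,1)$ such that the solution exists on $[0,T_0]$ and $X_u+X_b\lesssim\varepsilon$ there. In particular $\|V(t_0)\|_{\dot B^1}\lesssim\varepsilon$ for some $t_0\in(0,T_0)$. By Lemma \ref{change} and \eqref{comp}, $\|U(t_0)\|_{\dot B^1}\lesssim\varepsilon$.

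Fix a small absolute constant $c_0\le\min_{2\le N\le7}c_N$, and suppose that $X([t_0,T])\le c_0$. By continuity, Lemma \ref{change} keeps $\|V\|_{\dot B^1}\lesssim c_0$ on this interval. Moreover
$$\|(F,\p_x(u\beta))\|_{L^2L^2}\lesssim X\|g\|_{L^2L^2}+X^2,$$
and $\|\na\U\|_{L^2L^2}\lesssim E$ by \eqref{energy}. Integrating \eqref{cross} gives $\|g\|_{L^2L^2}^2\lesssim E^2+c_0^2\|g\|_{L^2L^2}^2$, so $\|g\|_{L^2L^2}\lesssim E$.

We can therefore cut $[t_0,T]$ into $n\lesssim1+E^2/\delta_0^2\lesssim E^2\log E$ intervals on each of which $\|g\|_{L^2L^2}\le\delta_0$. Applying Proposition \ref{main} on them in turn, we get
$$X([t_0,T])\lesssim C_1^n\varepsilon\le E^{CE^2}\varepsilon.$$
If $C_0$ is large, \eqref{small} then gives $X([t_0,T])\le c_0/2$, and the continuity argument closes. By \eqref{chain} and Lemma \ref{change}, $X$ also controls $\na\U$ in $L^2\dot B^1$ in the original variables. So the solution is global by Lemma \ref{local}, and the claim follows. We record that
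\begin{equation}\label{glob}
X([1,\infty))\le c_0,\qquad \|g\|_{L^2(1,\infty;L^2)}\lesssim E.
\end{equation}

\subsection{Proof of \eqref{tozero} and \eqref{HN}}\label{ss:rest}
Normalize the flux functions of the approximations $V^n$ by $\psi^n(1,0,0)=0$. For $t\ge1$ they are uniformly Lipschitz in $(t,x,y)$, so a subsequence converges locally uniformly to $\psi$. Hence $U^n\to U$ in $L^2_{\rm loc}$, and \eqref{glob} passes to the limit. For $t\ge1$ the functions $\p_tV$, $\na V$ and $\na^2\U$ lie in $L^2_{\rm loc}L^2$. Thus \eqref{energy} and the computations of Section 3 are valid for the limit.

Apply Lemma \ref{avg} with $t=1$ as the initial time. We have $\||U||g|\|_2+\E\|g\|_2\lesssim\|g\|_2$. Also
\begin{equation}\label{aniso}
\|\F(ff')\|_{L^\infty_\xi L^2_\eta}\lesssim\|ff'\|_{L^1_xL^2_z}\lesssim\|f\|_2\|f'\|_2^{\frac12}\|\p_zf'\|_2^{\frac12},
\end{equation}
so the last integrand in the lemma is $\lesssim R^2\|g\|_2^{1/2}$. Since $\|g\|_2\in L^2_t$, both $t^{-1/2}\int^t\|g\|_2$ and $t^{-3/4}\int^t\|g\|_2^{1/2}$ tend to zero. The linear term tends to zero by dominated convergence. Thus $\lim\E(t)\lesssim1/R$ for every $R$, and $\E(t)\to0$. Dominated convergence in $j$ now gives $X([T,\infty))\to0$ as $T\to\infty$. This proves \eqref{tozero}.

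Let $V_0\in H^N$. By \eqref{gron} applied to $V^n$, the norms in \eqref{HN} are finite on bounded intervals. For large $T_N$, Proposition \ref{main} applies on $[T_N,T]$ for every $T$. With Lemma \ref{change} and $\HH\cdot\bar\na\HH=(1+a)\p_x\beta$, this gives \eqref{HN}. If $N\le7$, we can instead apply the proposition to $V^n$ on the intervals of Section \ref{ss:claim}. This gives the uniform bound
\begin{equation}\label{H7}
\|U\|_{L^\infty(\R^+;H^N)}+\|g\|_{L^2(\R^+;H^{N-1})}\le C(\|V_0\|_{H^N}),\qquad 2\le N\le7.
\end{equation}
The proof of Theorem \ref{t1} is complete.

\section{The estimate on $\beta$}

In Sections 6--8 we assume the hypotheses of Theorem \ref{t2}, and constants may depend on $\|V_0\|_{H^7\cap W^{5,1}}$. By \eqref{H7}, $U$ and every $a$ are bounded in $H^7$.

At $t=0$, the derivatives $\p_x$ and $\p_z$ are combinations of $\bar\p_x$ and $\bar\p_y$ with $W^{5,\infty}$ coefficients. So $(\rho\U,\beta)(0)\in W^{5,1}$, and $|\wh\W(0)|\lesssim\kk^{-5}$.

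Since $|k|^{-1}\F\B_0\in L^1$, we may normalize $\psi$ so that $\psi(0)-y$ tends to zero at infinity. Then so does $h(0)$, and $z$ is the limiting height of the field line $\{\psi(0)=z\}$. Since $\p_th\in H^2$, we have $\wh h\in L^1$ and $|\wh h|=|\wh\beta|/|k|$ at all times. Along a field line $dx=(1+b_0)\,ds$. Therefore
\begin{equation}\label{m}
m(z)=\int_\R\beta_1(0,x,z)\,dx.
\end{equation}

\subsection{The $L^2$ estimate}
Let $d(t)=\|g\|_{H^2}$, so that $d\in L^2(\R^+)$. We use Lemma \ref{avg} with $R=\infty$. The linear term is $O(t^{-1/4})$, because $e^{-c\om^2t}\kk^{-5}\lesssim w_{5,1}$. The second integrand is $\lesssim\E d$. By \eqref{aniso} and $\|U\|_{H^2}\lesssim\E^{5/7}$, the third is $\lesssim\|U\|_{H^2}^{3/2}d^{1/2}\lesssim\E d^{1/2}$. So $\varphi(t)=t^{1/4}\E(t)$ satisfies, by H\"older's inequality,
$$\varphi(t)\lesssim1+t^{-\frac14}\int_0^ts^{-\frac14}\varphi\,d\,ds+t^{-\frac12}\int_0^ts^{-\frac14}\varphi\,d^{\frac12}\,ds\lesssim1+\Big(\int_0^t\varphi^4d^2\,ds\Big)^{\frac14}.$$
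By Gronwall's lemma $\varphi$ is bounded. Interpolating with $H^7$, we get
\begin{equation}\label{rough}
\|a\|_{H^l}\lesssim\la^{-\frac{7-l}{14}}\quad(0\le l\le7),\qquad \|a\|_\infty\lesssim\la^{-\frac37}.
\end{equation}
This includes the case $a=U$.

\subsection{A first pointwise estimate}
Fix $\delta=\frac1{15}$. We show that
\begin{equation}\label{Q1}
Q'+\mathbf 1_{|k|\ge1}\mu|\wh F_5|\lesssim\la^{-1-\delta}\kk^{-5},\qquad |\wh F_5|\lesssim\la^{-1}.
\end{equation}
The second bound holds because $\|F_5\|_1\lesssim\E^2$. In the original variables, $p$ is a double Riesz transform of $\U\otimes\U-\B\otimes\B$. By Lemma \ref{change}, $\|p\|_{H^l}\lesssim\|U\|_\infty\|U\|_{H^l}$ for $l\le7$. Thus
\begin{equation}\label{F3}
\kk^5|\wh F_3|\lesssim\|p\|_2\|\beta\|_{H^5}+\|p\|_{H^5}\|\beta\|_2\lesssim\la^{-\frac{15}{14}}.
\end{equation}
Every $F_i$ is a sum of products of two $H^6$ functions, so $Q'+|\wh F_5|\lesssim\kk^{-5}$.

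Suppose now that $Q\lesssim\la^{-\theta}\kk^{-5}$ for some $\theta\in[0,1]$. Put $[f]_l=\|f\|_2+\sup_{|k|\ge1}|k|^l|\wh f|$. Lemma \ref{resp} and $|\xi|\le\om\kk$ give, for $t\ge1$,
$$[\U]_6+[\na\U]_5+[\p_x\beta]_4\lesssim\la^{-\theta}\sqrt{\log(1+\la)}.$$
Split the integral $\int|\wh a(k-k')||\wh f(k')|\,dk'$ at $|k'|=\max\{1,|k|/2\}$. For $l\le6$ this gives
$$\kk^l|\wh{af}|\lesssim\big(\|a\|_{H^l}+\|a\|_{\F L^1}\big)[f]_l\lesssim\la^{-\frac1{14}}[f]_l.$$
Now $F_1=a\na\U$, the terms $F_2$ and $F_4$ have the form $a\U$, and $\mu|\wh F_5|=|k|^{-1}|\F(a\p_x\beta)|$. Together with \eqref{F3}, we obtain
$$Q'+\mathbf 1_{|k|\ge1}\mu|\wh F_5|\lesssim\la^{-\theta-\delta}\kk^{-5}.$$
So $\theta$ can be replaced by $\min\{\theta+\delta,1\}$. Starting from $\theta=0$ we reach $\theta=1$ in finitely many steps. One more step gives \eqref{Q1}.

\subsection{The gain in the horizontal frequency}
By \eqref{Q1} and Lemma \ref{resp}, $|\wh\beta|\lesssim w_{5,1}\le\kk^{-4}(1+\la|\xi|)^{-1}$ for $t\ge1$. Hence $\||\p_x|^{1/4}\beta\|_2\lesssim\la^{-3/4}$. Let $\mathcal T$ be the translation by $\pi/\xi$ in $x$. Then
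$$2|\wh F_5(k)|\le\|\mathcal TF_5-F_5\|_1\lesssim\|\beta\|_2\|\mathcal T\beta-\beta\|_2\lesssim\la^{-1}(\la|\xi|)^{-\frac14}.$$
Combine this with \eqref{Q1} and $\Lambda\le2\la$. We get $Q\lesssim\la^{-1}w_{5,\delta}$, and so $|\wh U|\lesssim w_{5,1+\delta}$ for $t\ge1$.

Next we prove that for $\alpha\in\{3,4\}$ and $1<n\le3$,
\begin{equation}\label{impl}
|\wh U|\lesssim w_{\alpha+1,n}\ \ (t\ge1)\qquad\Longrightarrow\qquad Q'+|\wh F_5|\lesssim\la^{-1}w_{\alpha,n}\ \ (t\ge0).
\end{equation}
On bounded time intervals the bound $\kk^{-5}$ suffices, so let $t$ be large. Put $\|f\|_w=\sup_k|\wh f|/w_{\alpha,n}$. By assumption $\|(U,\na U)\|_w\lesssim1$, and Lemma \ref{conv} gives $\|ff'\|_w\lesssim\la^{-1}\|f\|_w\|f'\|_w$. Thus the series $\rho^{-1}-1=\sum_{l\ge1}\beta_1^l$ converges in this norm, and $\|a\|_w\lesssim1$. It follows that
$$\|(F_1,F_2,F_4,\na F_4,F_5,ag)\|_w\lesssim\la^{-1}.$$
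By \eqref{press}, $\|\na p\|_w$ is finite, and it is $\lesssim\la^{-1}\|\na p\|_w+\la^{-1}$. So $|\wh p|\lesssim(\la|k|)^{-1}w_{\alpha,n}$. To the part of $\wh p$ with $|k'|\ge1/\la$ we apply Lemma \ref{conv}. The part with $|k'|\le1/\la$ has $L^1$ norm $\lesssim\la^{-2}$, and there $w_{\alpha,n}(k-k')\lesssim w_{\alpha,n}(k)$. Hence $\|F_3\|_w\lesssim\la^{-1}$, and \eqref{impl} is proved.

Apply \eqref{impl} and Lemma \ref{resp} with $(\alpha,n)=(4,1+\delta)$. This gives $|\wh U|\lesssim w_{4,2+\delta}$. We can then apply them again with $(\alpha,n)=(3,2+\delta)$. Taking geometric means, we have shown that
\begin{equation}\label{Q2}
Q'+|\wh F_5|\lesssim\la^{-1}w_{3,2+\delta},
\end{equation}
and that for $t\ge1$
\begin{equation}\label{point}
(1+\la\om)|\wh\beta|+(1+\la|k|)|\F\U|\lesssim w_{\alpha,5+\delta-\alpha},\qquad 3\le\alpha\le4.
\end{equation}

\subsection{Consequences}
For $t\le2$ the norms estimated below are bounded, so we assume $t\ge2$ here and in Section 7. Use \eqref{point} with $\alpha=4$ and Lemma \ref{int}(1). For $r=1,2$ we get
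\begin{equation}\label{beta}
\begin{gathered}
\|(\beta,\na\beta)\|_{\F L^r}\lesssim\la^{-\frac1r},\qquad \|(\p_x\beta,\na\U)\|_{\F L^r}\lesssim\la^{-1-\frac1r},\\
\|\p_x\beta\|_{H^1}+\|\na\U\|_{H^2}\lesssim\la^{-\frac32}.
\end{gathered}
\end{equation}
With $\alpha=3+\frac\delta2$ we get
\begin{equation}\label{uxx}
\|\na\p_x\U\|_{H^1}\lesssim\la^{-2}\|w_{1+\frac\delta2,1+\frac\delta2}\|_2\lesssim\la^{-\frac52}.
\end{equation}
Finally, on $|k|\le1$, \eqref{point} with $\alpha=3$ gives
$$|\wh h|\lesssim\lx^{-2}\Big(\frac1{|k|(1+\la|k|)}+\frac1{|k|+\la|\xi|}\Big).$$
The integral of the bracket over $|\eta|\le1$ is $\lesssim\log(2+1/(\la|\xi|))$. For $|k|\ge1$ we use \eqref{beta}. Hence
\begin{equation}\label{h}
\|h\|_{\F L^1}\lesssim\la^{-1}.
\end{equation}

\section{The estimates on $\U$ and $\beta_2$}

Let $Z=(\U,\beta_2)$ and $j\in\{0,1\}$. In this section we prove
\begin{align}
\|\p_x^jZ\|_{\F L^1}&\lesssim\la^{-2-j},\label{Z1}\\
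\|\p_x^jZ\|_2&\lesssim\la^{-\frac32-j}+\|\xi^j\K\,\wh\W(0)\|_{L^2(|k|\le1)}.\label{Z2}
\end{align}
For a divergence-free field $\beta$ we have $|\wh\beta_2|=\mu|\wh\beta|$. On $|k|\ge1$, where $\om=\mu$, \eqref{point} therefore gives $|\wh Z|\lesssim\la^{-1}w_{3+\frac\delta2,2+\frac\delta2}$. By Lemma \ref{int}(1), both estimates hold in that region. It remains to consider $|k|\le1$.

\subsection{The expression of $Z$}
Use \eqref{duh} with $t_1=t/2$, and write $\wh Z=L_Z+N_Z$. Here $L_Z$ comes from $e^{tA/2}\wh\W(t/2)$, and $N_Z$ comes from the integral and from $\U-W$. Each term of \eqref{duh} is divergence free, and $\mu\le\kappa=\om/|k|$. So Proposition \ref{symb}, \eqref{NL} and \eqref{uW} give
\begin{equation}\label{LN}
|L_Z|\lesssim\K\,|\wh\W(t/2)|\lesssim\K,\qquad |N_Z|\lesssim|k|^{-1}\sup_{t/2\le s\le t}Q(s).
\end{equation}

\subsection{The estimate of \eqref{Z1}}
Take a geometric mean of the bounds \eqref{Q1} and \eqref{Q2} for $Q'$, with weight $\delta/4$ on the first. With $\delta'=\delta^2/4$ this gives
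$$Q\lesssim\la^{-1}(\mu+\la^{-\delta'})\lx^{-2-\delta'}.$$
Since $\int\mu|k|^{-1}d\eta\le\pi$, we obtain
$$\|\xi^jN_Z\|_{L^1(|k|\le1)}\lesssim\la^{-1}\int_{-1}^1|\xi|^j\lx^{-2-\delta'}\Big(1+\la^{-\delta'}\log\frac2{|\xi|}\Big)d\xi\lesssim\la^{-2-j}.$$
The term $L_Z$ is handled by Lemma \ref{int}(2). This proves \eqref{Z1}.

\subsection{The estimate of \eqref{Z2}}
Here we must use the oscillation of $e^{tA}$. We first improve the nonlinear bounds. Each $a$ is linear in $U$ up to an error $O(|U|^2)$, so $\|\wh a\|_\infty\lesssim1$ and $|\wh{af}|\lesssim\|f\|_{\F L^1}$. Also $|\wh F_3|\lesssim\|U\|_\infty\E^2$, and $\p_tF_5=a\,\p_x(\U-u\beta)$ by \eqref{eqb}. So \eqref{beta} and \eqref{Z1} give, for $|k|\le1$ and all times,
\begin{equation}\label{Q3}
Q'\lesssim\la^{-2},\qquad |\wh F_5|\lesssim\la^{-1}\lx^{-2},\qquad |\p_t\wh F_5|\lesssim\la^{-3}.
\end{equation}
Put $\Theta=(0,\wh{\PP F_5})$. The part of $(\wh f_1,\wh f_2)$ due to $F_5$ is exactly $A\Theta$, and
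\begin{equation}\label{ibp}
\int_{s_0}^te^{(t-s)A}A\Theta\,ds=e^{(t-s_0)A}\Theta(s_0)-\Theta(t)+\int_{s_0}^te^{(t-s)A}\p_s\Theta\,ds.
\end{equation}

\emph{The term $L_Z$.} We show that for all $t\ge0$ and $|k|\le1$,
\begin{equation}\label{half}
|\wh\W(t,k)|\lesssim|\wh\W(0,k)|+|k|^{\frac12}.
\end{equation}
For $\varpi\in\{\om,|k|\}$, H\"older's inequality with exponents $4$ and $\frac43$ gives
$$\int_0^t\varpi e^{-c\varpi^2(t-s)}(1+s)^{-1}ds\lesssim\varpi^{\frac12}\le|k|^{\frac12}.$$
This bounds the contribution of $Q'$. The times $s\le1/|k|$ in the $F_5$ integral contribute $\lesssim|k|\int_0^{1/|k|}s^{-1/2}ds\lesssim|k|^{1/2}$. If $t>1/|k|$, we treat the remaining times by \eqref{ibp} with $s_0=1/|k|$. By \eqref{Q3} they contribute $\lesssim s_0^{-1/2}=|k|^{1/2}$. This proves \eqref{half}. By \eqref{LN} and Lemma \ref{int}(2), the norm $\|\xi^jL_Z\|_{L^2(|k|\le1)}$ is then bounded by the right side of \eqref{Z2}.

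\emph{The term $N_Z$.} The part due to $Q'$ is $\lesssim\la^{-2}/|k|$. For $F_5$ use \eqref{ibp} with $s_0=t/2$. The multipliers that occur are $M_1$ and $\mu M_2$, and both are $\lesssim\kappa e^{-c\om^2(t-s)}$. So this part is bounded by a constant times
$$\kappa e^{-c\om^2t}\la^{-1}+\mu\la^{-1}\lx^{-2}+\kappa\min\{t,\om^{-2}\}\la^{-3}\lesssim\la^{-2}/|k|.$$
We also know that $|N_Z|\le|\wh Z|+|L_Z|\lesssim1$. Together with \eqref{LN} and \eqref{Q2}, this gives
$$|N_Z|\lesssim\min\big\{1,\ \la^{-2}|k|^{-1},\ \la^{-3}\xi^{-2}|k|^{-1}\big\}.$$
Thus $\|N_Z\|_{L^2(|k|\le1)}^2\lesssim\la^{-4}\log(1+\la)$. Since $\int\mu^2d\eta=\pi|\xi|$, we also have
$$\|\xi N_Z\|_{L^2(|k|\le1)}^2\lesssim\int|\xi|\min\{\la^{-4},\la^{-6}\xi^{-4}\}\,d\xi\lesssim\la^{-5}.$$
This proves \eqref{Z2}.

\section{Proof of Theorem \ref{t2}}

\subsection{The upper bounds}
By Lemma \ref{int}(2), the right side of \eqref{Z2} is $O(\la^{-1-j})$. An integrable divergence-free field has mean zero, so
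$$\int(\rho\U,\beta)(0)\,dxdz=\int V_0\,dxdy=0.$$
Hence for every $\epsilon>0$ we have $|\wh\W(0)|\le\epsilon+C_\epsilon|k|^{1/2}$, and the right side of \eqref{Z2} is in fact $o(\la^{-1-j})$. Under the moment condition in (ii), $|\wh\W(0)|\lesssim|k|^\sigma$, because $y-z$ is bounded. The right side of \eqref{Z2} is then $O(\la^{-1-j-\sigma})$.

We now pass to the physical quantities. Multiplication by $1+a$ is bounded on $\F L^1$ and on $H^l$, $l\le2$. By \eqref{chain}, $\B=\beta/\rho$ and $\p_z\beta_2=-\p_x\beta_1$, we have
\begin{gather*}
\bar\na\U=(1+a)\na\U,\qquad \bar\p_x\U=\p_x\U-\rho^{-1}\beta_2\p_z\U,\qquad \bar\p_x\B=(1+a)\big(\p_x\beta-\rho^{-1}\beta_2\p_z\beta\big),\\
\bar\p_xB=\rho^{-1}\p_x\beta_2+\rho^{-2}\beta_2\p_x\beta_1+\beta_2\bar\p_xb.
\end{gather*}
Recall that $\|\beta_2\|_{\F L^1}\lesssim\la^{-2}$. By \eqref{beta}, for $r=1,2$,
$$\|\beta_2\p_z\beta\|_{\F L^r}\lesssim\la^{-2-\frac1r},\qquad \|\beta_2(\p_z\U,\p_x\beta,\bar\p_xb)\|_{\F L^r}\lesssim\la^{-3-\frac1r}.$$
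Moreover $|\na\beta_2|=|\p_x\beta|$, so $\|\beta_2\|_{W^{1,\infty}}\lesssim\la^{-2}$ and $\|\beta_2\|_{H^2}\lesssim\la^{-1}$. Hence
$$\|\beta_2\p_z\beta\|_{H^1}\lesssim\la^{-2},\qquad \|\beta_2\p_z\U\|_{H^2}\lesssim\la^{-\frac52}.$$
With \eqref{beta}, \eqref{uxx}, \eqref{Z1}, \eqref{Z2} and Lemma \ref{change}, this proves all the $L^q$ and Sobolev bounds in (i) and (ii).

If $V_0\in H^N$, the same formulas give the bound $\bar\p_x\B\in L^2(\R^+;H^{N-1})$ that is part of the theorem in \cite{Wan}. Indeed, $\|\beta_2\p_z\beta\|_{H^{N-1}}\lesssim\|\beta_2\|_\infty+\|\p_x\beta\|_{H^{N-1}}$, and \eqref{HN} applies.

The $\F L^1$ norm is not invariant under changes of variables, so it needs one more step. Substituting $y=z+h$, we find
$$\wh{\bar f}(k)=\int e^{-i(x\xi+z\eta)}e^{-i\eta h}\rho f\,dxdz=\sum_{l\ge0}\frac{(-i\eta)^l}{l!}\,\F(h^l\rho f)(k).$$
By \eqref{h}, the integral of $|\wh{\bar f}|$ over $|\eta|\le\la$ is at most $e^{\la\|h\|_{\F L^1}}\|\rho f\|_{\F L^1}\lesssim\|f\|_{\F L^1}$. The integral over $|\eta|\ge\la$ is $\lesssim\la^{-5}\|\bar f\|_{H^6}$. This transfers the $\F L^1$ bounds to the original variables. For $f=b$ we have $\rho b=-\p_zh$, so the $l$-th term has modulus $|\eta|^{l+1}|\F(h^{l+1})|/(l+1)!$. The same argument then gives $\||\na|^{-1}\bar b\|_{\F L^1}\lesssim\|h\|_{\F L^1}+\la^{-5}\lesssim\la^{-1}$. Parts (i) and (ii) are proved.

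\subsection{The profile and the lower bounds}
Fix $\zeta,\eta\ne0$, let $k=(\zeta/\sqrt t,\eta)$, and let $t\to\infty$. Then $t\chi_+\to-\zeta^2/\eta^2$ and $\chi_-\to-\eta^2$. By \eqref{MM},
$$M_2\to e^{-\zeta^2/\eta^2},\qquad \sqrt t\,M_1\to i\zeta\eta^{-2}e^{-\zeta^2/\eta^2},\qquad \sqrt t\,M_3\to0.$$
At this frequency $\mu$, $\om$ and $\kappa$ are $O(t^{-1/2})$. So \eqref{Q1} gives $Q(s,k)=O(\la(s)^{-1-\delta})$ for $s\le t$. By \eqref{NL} with $t_1=0$ and \eqref{uW},
$$|N_\beta|+\sqrt t\,|N_W|+\sqrt t\,|\F(\U-W)|=O(t^{-\delta/2}).$$
The function $\wh\beta_1(0,\cdot)$ is continuous, and by \eqref{m} its value at $(0,\eta)$ is $\wh m(\eta)$. Therefore
$$\wh\beta_1(t,k)\to\wh{\mathcal B}(\zeta,\eta),\qquad \sqrt t\,i\eta\,\wh u(t,k)\to-\frac\zeta\eta\,\wh{\mathcal B}(\zeta,\eta)=:\wh{\mathcal C}(\zeta,\eta).$$
By \eqref{point} with $\alpha=4$, both left sides are $\lesssim\langle\eta\rangle^{-2}\langle\zeta\rangle^{-1-\delta}$. So the convergence holds in $L^1\cap L^2(d\zeta d\eta)$. In other words,
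$$\sqrt t\,\beta_1(t,\sqrt t\,x,z)\to\mathcal B,\qquad t\,\p_zu(t,\sqrt t\,x,z)\to\mathcal C\qquad\text{in }L^2\cap L^\infty.$$
The limits are uniformly continuous, and $\p_z\mathcal C=-\p_x\mathcal B$.

In the original variables, set
$$b^t=\sqrt t\,\bar b(t,\sqrt t\,x,y),\qquad (u^t,B^t)=t\,(\bar u,\bar B)(t,\sqrt t\,x,y).$$
Since $\rho\to1$ and $h\to0$ uniformly, $b^t\to\mathcal B$ and $\p_yu^t\to\mathcal C$ uniformly. Also $\|b^t\|_2\to\|\mathcal B\|_2$, so $b^t\to\mathcal B$ in $L^2$ as well. By Plancherel's theorem,
$$\|\mathcal B\|_2^2=(2\pi)^{-2}\sqrt{\pi/2}\int|\eta||\wh m|^2d\eta=(8\pi)^{-\frac12}\big\||\p_z|^{\frac12}m\big\|_2^2.$$
Since $\|(\U,B)\|_2=o(t^{-1/4})$, this proves \eqref{limit}.

Finally, in the sense of distributions,
$$b^t\to\mathcal B,\qquad \p_yB^t=-\p_xb^t\to-\p_x\mathcal B,\qquad \p_y^2u^t\to-\p_x\mathcal B.$$
If $m\not\equiv0$, then $\p_x^l\mathcal B\ne0$ for every $l\ge0$. So none of $\p_x^jb^t$, $\p_x^jB^t$, $\p_x^ju^t$, $\p_yu^t$ can tend to zero in $L^q$ along a sequence $t\to\infty$. Undoing the scaling gives \eqref{lower}. \qed

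\appendix
\section{}

We prove the lemmas stated without proof in Sections 2 and 4.

\begin{proof}[Proof of Lemma \ref{prod}]
Write $f=S_jf+f'$. In $P_j(S_jf\,g)$ and $[P_j,S_jf]g$, only the blocks $P_lg$ with $|l-j|\le2$ contribute. By the mean value theorem and Bernstein's inequality, the operator norm of $[P_j,S_jf]$ on $L^2$ is
$$\lesssim2^{-j}\|\na S_jf\|_\infty\lesssim\min\{2^{-j}\|\na f\|_\infty,\|\na f\|_2\}.$$
For the remainder,
$$\|P_j(f'g)\|_2+\|f'P_jg\|_2\lesssim2^j\|f'g\|_1+\|f'\|_2\|P_jg\|_\infty\lesssim T_j.$$
This proves \eqref{p1} and \eqref{p2}. Then \eqref{p3} follows from H\"older's inequality in time and Young's inequality for sequences.
\end{proof}

\begin{proof}[Proof of Lemma \ref{change}]
The map $\Psi$ is bi-Lipschitz, with Jacobian $1+b$. By the Gagliardo formula for the norm, $f\mapsto f\circ\Psi$ is an isomorphism of $\dot H^{1/2}$. By duality, $f\mapsto(1+b)f\circ\Psi$ is an isomorphism of $\dot H^{-1/2}$. By \eqref{mult} and a Neumann series, so is multiplication by $1+b$. Hence composition with $\Psi$ is an isomorphism of $\dot H^{\pm1/2}$, and therefore of $(\dot H^{-1/2},\dot H^{1/2})_{1/2,1}=\dot B^0$. Multiplication by $(\na\Psi)^T$ is also an isomorphism of $\dot B^0$, by \eqref{mult}. The first statement follows from $\na(f\circ\Psi)=(\na\Psi)^T(\na f)\circ\Psi$.

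For the second, the derivatives in either coordinate system are combinations of those in the other. The coefficients are smooth functions of $\B$, and $H^N$ multiplies $H^l$ for $l\le N$. So an $H^N$ bound on $\B$ in one system bounds the $H^l$ norms in the other system by those in the first. Applying this to $\B$ itself gives an $H^N$ bound in the other system, and hence the reverse inequalities.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
(1) The terms $\p_x\B$ and $\p_x\U$ cancel in every Sobolev energy identity. The Moser product and commutator estimates bound the remaining terms by
$$C\|\na\U\|_\infty\|V\|_{H^N}^2+C\|\B\|_\infty\|\B\|_{H^N}\|\na\U\|_{H^N}.$$
This gives \eqref{gron}. Local existence and continuation follow by the usual Friedrichs approximation.

(2) Let $V_1,V_2$ be two solutions with the same data. Put $\varphi=\|V_1-V_2\|_2^2$ and $f=\U_1-\U_2$. The energy identity for the difference gives
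$$\varphi'+2\|\na f\|_2^2\lesssim\|\na\U_2\|_\infty\varphi+\|\na\B_2\|_2\|f\|_\infty\sqrt\varphi.$$
Splitting at frequency $2^n$ gives $\|f\|_\infty\lesssim\sqrt n\|f\|_{H^1}+2^{-n}\|\na f\|_\infty$ for $n\ge1$. Choose $2^n\approx2+1/\varphi$. Since $\|\na\B_2\|_2$ is locally bounded, Young's inequality yields
$$\varphi'\lesssim\big(1+\|\na\U_1\|_\infty+\|\na\U_2\|_\infty\big)\,\varphi\log(2+1/\varphi).$$
The first factor is locally integrable. By Osgood's lemma, $\varphi\equiv0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{int}]
(1) We have $w_{\alpha,n}^r=w_{\alpha r,nr}$, and $w_{\alpha,n}$ decreases in $n$. So we may assume $r=1$, $\alpha>2$ and $1<n\le\alpha$. Then
\begin{equation}\label{A1}
w_{\alpha,n}=\kk^{n-\alpha}(\kk+\la|\xi|)^{-n}\le\langle\eta\rangle^{n-\alpha}(\langle\eta\rangle+\la|\xi|)^{-n}.
\end{equation}
The integral of the right side in $\xi$ is $C\la^{-1}\langle\eta\rangle^{1-\alpha}$, which is integrable in $\eta$.

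(2) On $|k|\le1$ we have $|\xi|\le\om\le|k|$. So a factor $\xi$ gains $\la^{-1}$ at the cost of decreasing $c$, and we may take $j=0$. The term $e^{-c|k|^2t}$ is elementary. The second term of $\K$ coincides with it where $\mu\ge|k|$. In the region $\mu<|k|=\varrho\le1$, polar coordinates give
$$\int\big(|k|^\sigma\kappa e^{-c\om^2t}\big)^r\,dk\lesssim\int_0^1\varrho^{r\sigma-r+1}\min\{\varrho,\la^{-1}\}^{r+1}d\varrho.$$
This is $O(\la^{-2})$ for $r=1$, $\sigma=0$. For $r=2$ it is $O(\la^{-3}\log(1+\la))$ if $\sigma=0$, and $O(\la^{-3})$ if $\sigma>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
Write $w=w_{\alpha,n}$ and $k=k'+k''$. By symmetry we may assume $\langle k'\rangle\le\langle k''\rangle$. Then $\kk\le2\langle k''\rangle$, and
$$\frac1{w(k)}\lesssim\langle k''\rangle^{\alpha-n}\Big((\langle k''\rangle+\la|\xi''|)^n+(\la|\xi'|)^n\Big).$$
Since $(\la|\xi'|)^nw(k')\le\langle k'\rangle^{n-\alpha}$, it follows that
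$$\frac{w(k')w(k'')}{w(k)}\lesssim w(k')+\langle\eta'\rangle^{n-\alpha}\big(\langle\eta'\rangle+\la|\xi-\xi'|\big)^{-n}.$$
As in \eqref{A1}, both terms have integral $O(\la^{-1})$ in $k'$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} H. Abidi, P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, \emph{Comm. Pure Appl. Math.} 70 (2017), 1509--1561.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CHZ} Y. Cai, B. Han, N. Zhao, Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field, arXiv:2606.29160.

\bibitem{CMRR} J.-Y. Chemin, D. S. McCormick, J. C. Robinson, J. L. Rodrigo, Local existence for the non-resistive MHD equations in Besov spaces, \emph{Adv. Math.} 286 (2016), 1--31.

\bibitem{CNY} Q. Chen, Y. Nie, W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, \emph{J. Funct. Anal.} 286 (2024), 110302.

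\bibitem{Dan} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, \emph{Invent. Math.} 141 (2000), 579--614.

\bibitem{DZ} W. Deng, P. Zhang, Large time behavior of solutions to 3-D MHD system with initial data near equilibrium, \emph{Arch. Ration. Mech. Anal.} 230 (2018), 1017--1102.

\bibitem{DPZ} S. Ding, R. Pan, Y. Zhu, Global well-posedness of 2D incompressible MHD equations without magnetic diffusion, arXiv:2505.15532.

\bibitem{HL} X. Hu, F. Lin, Global existence for two dimensional incompressible magnetohydrodynamic flows with zero magnetic diffusivity, arXiv:1405.0082.

\bibitem{Kato} T. Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{LXZ} F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D incompressible MHD system, \emph{J. Differential Equations} 259 (2015), 5440--5485.

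\bibitem{RWXZ} X. Ren, J. Wu, Z. Xiang, Z. Zhang, Global existence and decay of smooth solution for the 2-D MHD equations without magnetic diffusion, \emph{J. Funct. Anal.} 267 (2014), 503--541.

\bibitem{WanU} R. Wan, On the uniqueness for the 2D MHD equations without magnetic diffusion, \emph{Nonlinear Anal. Real World Appl.} 30 (2016), 32--40.

\bibitem{Wan} R. Wan, On the temporal decay for the 2D non-resistive incompressible MHD equations, arXiv:1806.11295.

\bibitem{Z14} T. Zhang, An elementary proof of the global existence and uniqueness theorem to 2-D incompressible non-resistive MHD system, arXiv:1404.5681.

\bibitem{Z16} T. Zhang, Global solutions to the 2D viscous, non-resistive MHD system with large background magnetic field, \emph{J. Differential Equations} 260 (2016), 5450--5480.
\end{thebibliography}
\end{document}
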